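\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,booktabs}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\title{Truthful Auctions with Online Supply:\\ a Five-Step Proof of Impossibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two unit-demand bidders compete for two items. The first item must be assigned before the seller learns whether the second will arrive. Devanur, Sivan and Syrgkanis proved that every deterministic, truthful and individually rational mechanism for this problem has an unbounded approximation ratio for social welfare. We give a one-page proof, which applies weak monotonicity along a sequence of five bid changes and then repeats the sequence. The proof needs no characterization of truthful mechanisms. It does not use individual rationality, and it uses truthfulness only when both items arrive.
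\end{abstract}

\section{Introduction}
This note concerns the following auction with \emph{online supply}, introduced by \citet{DSS}.
\begin{quote}
Two unit-demand bidders each report a value for item 1 and a value for item 2. The seller assigns item 1 irrevocably, and only then learns whether item 2 is available. Payments are settled last. The seller wants truthful reporting to be a dominant strategy, and wants high social welfare whether or not item 2 appears.
\end{quote}

\paragraph{Relevance of the model}
The problem is a minimal model of selling perishable goods, such as advertising slots, to buyers who bid in advance. With known supply, the VCG mechanism is optimal. Without incentives, greedy assignment is a $2$-approximation. Yet the main theorem of \cite{DSS} says that no deterministic mechanism meets both requirements within any finite factor.

\subsection{Our Contribution}
The proof in \cite{DSS} runs through eleven lemmas. It first describes each bidder's allocation and payments by two threshold functions and four regions of the type space, with a separate case when the thresholds coincide. It then studies how one bidder's thresholds depend on the other's bid. We show that the theorem follows directly from a table of six bid profiles.

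\paragraph{Technical takeaways}
Truthfulness enters our proof through a single inequality, obtained by adding two incentive constraints. We never determine a threshold or a payment, and ties need no separate treatment. The argument also proves slightly more than the original theorem: individual rationality can be dropped, and so can truthfulness in the case that item 1 arrives alone.

\subsection{Related Work}
\paragraph{Closely related work}
The model and the theorem are due to \citet{DSS}, and theirs is the only earlier proof we know. We keep two of their ideas. The first is that the boundary for winning item 2 is horizontal when a bidder loses item 1 and diagonal when she wins it; Lemma~\ref{lem:mon} is a two-point form of this. The second is to vary one bidder's bid for item 1 while her bid for item 2 is so large that item 2 cannot be discarded. The easy observations in Lemma~\ref{lem:apx} also appear there in essence. What is new is the sequence of bids in Lemma~\ref{lem:round} and its iteration, which replace the rest of their argument.

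\paragraph{Other related work}
Lemma~\ref{lem:mon} is an instance of weak monotonicity, a standard consequence of truthfulness \cite{Rochet,BCLMNS}. Changing one bid at a time, with a small slack that forces the outcome to persist, is familiar from lower bounds for truthful scheduling \cite{NR,CKV}. Online supply is also studied by \citet{BBR}, for identical items with immediate payments, and by \citet{FFLMR}, for bidders with one value and a set of desired items. We use no result from any of these papers.

\section{Model and Main Result}
Bidders $V$ and $W$ have types $v=(v_1,v_2)$ and $w=(w_1,w_2)$ with nonnegative real entries. A bidder of type $a$ values a nonempty set $S$ of items at $\max_{j\in S}a_j$, and the empty set at $0$. Her utility is her value minus her payment.

There are two \emph{scenarios}: item 1 arrives alone, or both items arrive. Given the bids, a deterministic mechanism gives each arriving item to one of the bidders or discards it. A bidder may receive both items. The assignment of item 1 must be the same in the two scenarios, while the payments may differ.

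The mechanism is \emph{dominant strategy incentive compatible} (DSIC) if, in each scenario and against every opposing bid, a bidder maximizes her utility by bidding her type. It is \emph{individually rational} (IR) if a truthful bidder never has negative utility. The \emph{welfare} of an allocation is the sum of the two bidders' values. The mechanism is an \emph{$H$-approximation} if, for all bids and in each scenario, the optimal welfare from the items that arrive is at most $H$ times the welfare it obtains.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $H\ge1$ be finite. No deterministic mechanism is both DSIC and an $H$-approximation. This holds with or without IR, and even if DSIC is required only in the scenario where both items arrive.
\end{theorem}

\subsection{Intuition and Proof Map}
Suppose that $W$ is winning item 2. We look for bid changes that keep it that way while making $v_2$ enormous.

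While $V$ holds item 1, her interest in item 2 is measured by $v_2-v_1$, so she can move $v_1$ and $v_2$ up or down together without winning item 2. While she does not hold item 1, it is measured by $v_2$ alone, so she can lower $v_1$ and leave $v_2$ where it is. Which case applies depends on $w_1$. Moreover, $W$ can change $w_1$ without giving up item 2, provided that her new bid loses item 1.

So let $V$ raise both bids by a large amount, and then let $W$ raise $w_1$. When $V$ brings $v_1$ back down, she loses item 1 partway, and from there on $v_2$ need not fall. Finally $W$ resets $w_1$. The bids for item 1 are back where they began, but $v_2$ has grown. Repeating this ruins the approximation. In the proof, each change includes one unit of slack in $W$'s favor, which rules out ties.

\section{Proof of Main Result}
Assume for contradiction that a deterministic $H$-approximation is DSIC when both items arrive. Unless stated otherwise, we work in that scenario.

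\subsection{DSIC Mechanisms}
\begin{lemma}\label{lem:mon}
Fix the opposing bid. Suppose that a bidder gets item 2 with a bid $a$ satisfying $a_2\ge a_1$, and does not get item 2 with a bid $b$.
\begin{enumerate}
\item If she gets nothing with $b$, then $a_2\ge b_2$.
\item If she gets item 1 with $b$, then $a_2-a_1\ge b_2-b_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ and $q$ be her payments at $a$ and $b$. Put $\chi=0$ in the first case and $\chi=1$ in the second. The set she gets with $a$ is worth exactly $a_2$ to type $a$ and at least $b_2$ to type $b$. Neither type gains by imitating the other, so
\[
a_2-p\ \ge\ \chi a_1-q
\qquad\text{and}\qquad
\chi b_1-q\ \ge\ b_2-p .
\]
Adding these gives $a_2-\chi a_1\ge b_2-\chi b_1$.
\end{proof}

\subsection{Consequences of Finite Approximation}
\begin{lemma}\label{lem:apx}
Item 1 goes to $V$ if $v_1>Hw_1$, and to $W$ if $w_1>Hv_1$. Item 2 goes to some bidder if $w_2>H\max\{v_1,w_1\}$.
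\end{lemma}
\begin{proof}
The approximation guarantee forces the first statement when item 1 arrives alone, and item 1 is assigned in the same way in both scenarios. If item 2 is discarded, the welfare is at most $\max\{v_1,w_1\}$, while the optimum is at least $w_2$.
\end{proof}

\subsection{Moving the Bids of Both Players}
Let $K=3H+4$. Call a pair $(s,t)$ \emph{winning} if $W$ gets item 2 at the bids $v=(1,s)$, $w=(0,t)$.

\begin{lemma}\label{lem:round}
If $s\ge3$, $t\ge K^4$ and $(s,t)$ is winning, then $(s+3H,\,t+2)$ is winning.
\end{lemma}
\begin{proof}
Consider the following profiles. Consecutive rows differ in the bid of only one bidder.
\begin{center}
\begin{tabular}{cllllc}
\toprule
row & $v_1$ & $v_2$ & $w_1$ & $w_2$ & item 1 goes to\\
\midrule
0 & $1$   & $s$       & $0$   & $t$   & $V$\\
1 & $K^3$ & $s+K^3-2$ & $0$   & $t$   & $V$\\
2 & $K^3$ & $s+K^3-2$ & $K^2$ & $t+1$ & $V$\\
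3 & $K$   & $s+K-3$   & $K^2$ & $t+1$ & $W$\\
4 & $1$   & $s+K-4$   & $K^2$ & $t+1$ & $W$\\
5 & $1$   & $s+K-4$   & $0$   & $t+2$ & $V$\\
\bottomrule
\end{tabular}
\end{center}
Since $K>H$ and $t>HK^3$, Lemma~\ref{lem:apx} gives the last column and shows that item 2 is allocated in every row. Every row also has $v_2\ge v_1$ and $w_2\ge w_1$, so any of these bids can serve as $a$ in Lemma~\ref{lem:mon}.

Suppose that item 2 passes from $W$ in row $i$ to $V$ in row $i+1$. Apply Lemma~\ref{lem:mon} to the bidder whose bid changes, with $a$ her bid in the row where she gets item 2 and $b$ her bid in the other row.
\begin{itemize}
\item If $i=0$ or $i=2$, then $V$ moves, and she gets item 1 in row $i$. By part 2, $v_2-v_1$ cannot fall from row $i$ to row $i+1$. But it falls by $1$.
\item If $i=3$, then $V$ moves, and she gets nothing in row $i$. By part 1, $v_2$ cannot fall. But it falls by $1$.
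\item If $i=1$ or $i=4$, then $W$ moves, and she gets nothing in row $i+1$. By part 1, $w_2$ cannot rise. But it rises by $1$.
\end{itemize}
Hence $W$, who gets item 2 in row 0, still gets it in row 5. As $K-4=3H$, this is the claim.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The pair $(3,K^4)$ is winning, since otherwise the welfare would be at most $3$ against an optimum of at least $K^4>3H$. By Lemma~\ref{lem:round}, the pair $(3+3Hn,\ K^4+2n)$ is then winning for every integer $n\ge0$. At the corresponding bids the welfare is at most $1+K^4+2n$, while giving item 2 to $V$ would yield $3+3Hn$. Therefore
\[
3+3Hn\ \le\ H\,(1+K^4+2n),
\]
which is false once $n\ge K^4+1$.
\end{proof}

\begin{remark}
If $H$ is an integer and we stop at $n=K^4+1$, every bid in the proof is an integer between $0$ and $K^5$. So when all values are restricted to $\{0,1,\dots,R\}$, every deterministic DSIC mechanism has approximation ratio $\Omega(R^{1/5})$.
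\end{remark}

\section{Conclusion and Open Questions}
The uncertainty about supply is used only once, in Lemma~\ref{lem:apx}, to give item 1 to a bidder who greatly outbids her rival for it. The rest of the impossibility is weak monotonicity in an ordinary two-item auction.

\paragraph{Bounded values}
We have not tried to optimize the exponent $1/5$. What is the best deterministic ratio for values in $\{0,1,\dots,R\}$?

\paragraph{Randomized mechanisms}
Our argument needs the approximation guarantee to hold with certainty at each profile. It therefore leaves untouched the question in \cite{DSS} of whether randomized mechanisms can beat the factor $\min\{m,n\}$ for $m$ items and $n$ bidders.

\end{document}
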